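# The genus two free boson from one commutator and one area integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason and Tuite showed that the partition function of the Heisenberg vertex operator algebra on two sewn tori is $\eta(\tau_1)^{-1}\eta(\tau_2)^{-1}\det(I-A_1A_2)^{-1/2}$. They also showed that it is holomorphic on the whole sewing domain, and that passing to modules multiplies it by $e^{\pi i\alpha\cdot\Omega\alpha}$. We give a short, self-contained proof of all three statements. The determinant comes from one use of the Heisenberg commutation relation, and convergence comes from the positivity of an area.

## 1. Introduction

### The theorem

Let $M$ be the rank one Heisenberg vertex operator algebra, generated by $h$ with $[h(m),h(n)]=m\delta_{m,-n}$. Let $M_\lambda$ be its simple module with $h(0)=\lambda\in\mathbb C$. Write $q=e^{2\pi i\tau}$, and let $o(u)$ be the weight-preserving part of $Y(u,1)$. The torus one-point functions are
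$$Z^{(1)}_\lambda(u,\tau)=\operatorname{Tr}_{M_\lambda}o(u)\,q^{L(0)-1/24},\qquad Z^{(1)}_\lambda(\mathbf 1,\tau)=e^{\pi i\tau\lambda^2}/\eta(\tau).$$

Zhu's modes, defined by $\sum_n h[n]z^{-n-1}=Y[h,z]=e^zY(h,e^z-1)$, satisfy the same commutation relations. They identify $M$ with $\mathbb C[x_1,x_2,\dots]$, where
$$h[-k]=\sqrt k\,x_k,\qquad h[k]=\sqrt k\,\partial_k,\qquad h[0]=0,\qquad L[0]=\sum_{k\ge1} kx_k\partial_k .$$
The Li–Zamolodchikov form is the nondegenerate symmetric bilinear form on $M$ with $(\mathbf 1,\mathbf 1)=1$ for which $x_k$ is adjoint to $-\partial_k$. Let $u$ run over an $L[0]$-homogeneous basis, with dual basis $\bar u$. For $\alpha=(\alpha_1,\alpha_2)\in\mathbb C^2$, the genus two partition function is the formal series
$$Z_\alpha(\tau_1,\tau_2,\epsilon)=\sum_u\epsilon^{\operatorname{wt}[u]}\,Z^{(1)}_{\alpha_1}(u,\tau_1)\,Z^{(1)}_{\alpha_2}(\bar u,\tau_2).$$
In particular, $Z_0$ is the partition function of $M$ itself.

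Put $E_k=-\frac{B_k}{k!}+\frac2{(k-1)!}\sum_{n\ge1}\sigma_{k-1}(n)q^n$ for even $k$, and $E_k=0$ for odd $k$. Define the symmetric matrix $A=A(\tau,s)$ by
$$A(k,l)=(-1)^{k+1}\frac{s^{k+l}}{\sqrt{kl}}\,\frac{(k+l-1)!}{(k-1)!\,(l-1)!}\,E_{k+l}(\tau),\qquad k,l\ge1 .$$
Write $\epsilon=s_1s_2$, and set
$$A_j=A(\tau_j,s_j),\qquad T=A_1A_2,\qquad \log\det(I-T)=-\sum_{n\ge1}\frac1n\operatorname{Tr}T^n .$$
Mason and Tuite take $s_1=s_2=\epsilon^{1/2}$. The choice does not matter, since the diagonal entries of $T^n$ depend on $s_1,s_2$ only through $\epsilon$.

Let $R(\tau)$ be half the length of a shortest nonzero vector of $\Lambda_\tau=2\pi i(\mathbb Z+\mathbb Z\tau)$, and put $R_j=R(\tau_j)$. The sewing domain is
$$\mathcal D=\{(\tau_1,\tau_2,\epsilon):\ \operatorname{Im}\tau_j>0,\ |\epsilon|<R_1R_2\}.$$
At a point of $\mathcal D$ we always choose $|s_j|<R_j$. If $\epsilon\neq0$, remove the disc $|z_j|<|s_j|$ from $\mathbb C/\Lambda_{\tau_j}$ and glue the two pieces by $z_1z_2=\epsilon$. The resulting surface has cycles $\mathfrak a_j,\mathfrak b_j$ corresponding to $2\pi i,\ 2\pi i\tau_j$. Its period matrix $\Omega$ is characterized by the following rule: a holomorphic differential with $\mathfrak a_j$-periods $2\pi i\alpha_j$ has $\mathfrak b_j$-periods $2\pi i(\Omega\alpha)_j$. For $\epsilon=0$, put $\Omega=\operatorname{diag}(\tau_1,\tau_2)$.

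**Theorem** (Mason–Tuite [1, Theorems 6.1, 6.7, 7.1]).

**(a)** *As formal series in $\epsilon$,*
$$Z_0=\frac{\det(I-A_1A_2)^{-1/2}}{\eta(\tau_1)\,\eta(\tau_2)} .$$

**(b)** *Both sides converge on all of $\mathcal D$ to the same holomorphic, nowhere vanishing function.*

**(c)** *For every $\alpha\in\mathbb C^2$ we have $Z_\alpha=e^{\pi i\,\alpha\cdot\Omega\alpha}Z_0$, and this is holomorphic on $\mathcal D$.*

### Earlier proofs

The proof in [1] writes every torus one-point function as a sum over involutions [2]. It converts pairs of involutions into "chequered" cycles and necklaces, counts their automorphisms, and resums. Holomorphy of the determinant and the formula for $\Omega$ are imported from [3]. They rest there on Yamada's theorem [4] that the normalized bidifferential of the sewn surface is holomorphic in $\epsilon$.

The shortest later approach I know is that of Tuite and Zuevsky [5] and Tuite [6], written for Schottky sewing. It doubles the rank, expresses the summands as permanents, truncates, and applies MacMahon's Master Theorem. Modules require an extension of that theorem to partial permutations. Holomorphy is again deduced from that of the bidifferential.

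### What is new

The theorem is Mason and Tuite's. What is new is the proof, which makes three replacements.

1. **The determinant (§3).** One commutation gives a linear equation $N=T(N+Z_0I)$, whose solution yields $\partial_\epsilon\log Z_0$. This replaces the closed formula for one-point functions, the graph enumeration, and the Master Theorem.
2. **Convergence (§4).** Stokes' theorem on a single torus shows that $A_j$ is a contraction of $\ell^2$. This replaces Yamada's theorem and the genus two bidifferential, and gives an explicit bound.
3. **Modules (§5).** The first moments of $x_k$ and $\partial_k$ are the Laurent coefficients of an abelian integral on the sewn surface. This replaces the necklaces, the partial permanents, and the separate computation of $\Omega$.

Several of the ideas have precedents. Lemma 1 is a case of Zhu's recursion [7], also used in [2]. Moving a mode across the neck by adjointness is the basic step in the genus two Zhu theory of Gilroy and Tuite [8]. Part (a) can be viewed as a formal version of the classical pairing of two Gaussians in Fock space [9]. Lemma 2 is a Grunsky inequality, proved by the classical area method [10]. See [11] for higher genus versions, including Shirazi's, and [12] for Grunsky operators in connection with the Heisenberg algebra on discs. Hu and Norton [13] also construct differentials on sewn surfaces by iteration.

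None of these results is assumed below. The proof of the Theorem uses only the Jacobi identity, the Weierstrass zeta function, and elementary analysis.

## 2. The torus

We use the classical function
$$P(z)=\frac1z-\sum_{k\ge2}E_kz^{k-1}=\frac12+\frac1{w-1}-\sum_{n\ge1}\frac{q^n}{1-q^n}(w^n-w^{-n}),\qquad w=e^z. \tag{1}$$
It is the Weierstrass zeta function of $\Lambda_\tau$ minus $E_2z$. Its poles lie on $\Lambda_\tau$, it has period $2\pi i$, and $P(z+2\pi i\tau)=P(z)-1$. Put
$$p_k=\frac{s^k}{\sqrt k}\,\frac{(-\partial_z)^{k-1}P}{(k-1)!}.$$
Differentiating the Laurent series and the periodicity relations gives
$$p_k(z)=\frac{(s/z)^k}{\sqrt k}+\text{const}-\sum_{l\ge1}A(k,l)\frac{(z/s)^l}{\sqrt l}\qquad(0<|z|<2R(\tau)), \tag{2}$$
$$p_k(z+2\pi i)=p_k(z),\qquad p_k(z+2\pi i\tau)=p_k(z)-s\,\delta_{k1}. \tag{3}$$

**Lemma 1.** *The functional $\phi(u)=Z^{(1)}_\lambda(s^{L[0]}u,\tau)$ satisfies*
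$$\phi(x_ku)=\sum_lA(k,l)\,\phi(\partial_lu)+s\lambda\,\delta_{k1}\,\phi(u).$$

*Proof.* By homogeneity we may take $s=1$. Let $f\in\mathbb C[w^{\pm1},(w-1)^{-1}]$ have the expansions $\sum f_n^\infty w^n$ at $\infty$ and $\sum f^0_nw^n$ at $0$. Put
$$h_f=\operatorname{Res}_zf(e^z)Y[h,z]=\operatorname{Res}_yf(1+y)Y(h,y).$$
The Jacobi identity says that
$$Y(h_fu,1)=\sum_n\big(f^\infty_n\,h(n)Y(u,1)-f_n^0\,Y(u,1)h(n)\big).$$
Set $g_n=\operatorname{Tr}h(n)Y(u,1)q^{L(0)-1/24}$. Since $h(n)q^{L(0)}=q^{L(0)+n}h(n)$, cyclicity of the trace gives the identity of $q$-series
$$\phi(h_fu)=\sum_n(f_n^\infty-q^nf_n^0)\,g_n .$$

By (1), this applies to $f=P$ and its derivatives, one power of $q$ at a time. For $f=P$ we read off $f_0^\infty=\frac12$ and $f_0^0=-\frac12$, while $f_n^\infty=q^n/(q^n-1)$ and $f_n^0=1/(q^n-1)$ for $n\ne0$. Thus $f_n^\infty-q^nf_n^0=\delta_{n0}$. Each application of $\partial_z$ multiplies the $n$th coefficients by $n$. Hence
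$$\phi(h_{p_k}u)=\delta_{k1}\,g_0=\delta_{k1}\,\lambda\,\phi(u).$$
Finally, $h_{p_k}=x_k-\sum_lA(k,l)\partial_l$ by (2). ∎

By induction on degree, Lemma 1 determines $\phi$ from $\phi(\mathbf 1)$. In particular, every one-point function is holomorphic in $\tau$ and $\lambda$.

## 3. The determinant: proof of (a)

Here $s_1,s_2$ are formal variables. The matrix sums below converge formally, because $A_j(k,l)$ is a multiple of $s_j^{k+l}$.

Let $\phi_j$ be the functional of Lemma 1 for $(\lambda,\tau,s)=(\alpha_j,\tau_j,s_j)$. For an operator $X$ on $M$, put
$$\langle X\rangle=\sum_u\phi_1(Xu)\,\phi_2(\bar u),\qquad\text{so that}\quad\langle1\rangle=Z_\alpha .$$
In this sum an operator acting on $u$ may be replaced by its adjoint acting on $\bar u$. Since $x_k$ and $-\partial_k$ are adjoint, Lemma 1 for $\phi_1$ and for $\phi_2$ gives, respectively,
$$\langle x_kX\rangle=\sum_lA_1(k,l)\langle\partial_lX\rangle+s_1\alpha_1\delta_{k1}\langle X\rangle, \tag{4}$$
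$$\langle X\partial_k\rangle=\sum_lA_2(k,l)\langle Xx_l\rangle-s_2\alpha_2\delta_{k1}\langle X\rangle. \tag{5}$$

Take $\alpha=0$ and put $N(k,l)=\langle x_k\partial_l\rangle$. Apply (4), then (5), then $\partial_lx_n=x_n\partial_l+\delta_{nl}$:
$$N(k,l)=\sum_mA_1(k,m)\langle\partial_l\partial_m\rangle=\sum_nT(k,n)\langle\partial_lx_n\rangle=\sum_nT(k,n)\big(N(n,l)+\delta_{nl}Z_0\big).$$
Thus $N=T(N+Z_0I)$. The entries of $T$ are divisible by $\epsilon^2$, so iteration gives $N=Z_0\sum_{n\ge1}T^n$.

Let $K=\operatorname{diag}(1,2,3,\dots)$ and $\theta=s_1\,\partial/\partial s_1$. On series in $\epsilon$, the operator $\theta$ acts as $\epsilon\,\partial/\partial\epsilon$. We have $\theta A_1=KA_1+A_1K$, and $A_2A_1$ is the transpose of $T$. Therefore
$$\theta\operatorname{Tr}T^n=n\operatorname{Tr}K(A_1A_2)^n+n\operatorname{Tr}K(A_2A_1)^n=2n\operatorname{Tr}KT^n .$$
It follows that
$$\frac{\theta Z_0}{Z_0}=\frac{\langle L[0]\rangle}{Z_0}=\frac{\operatorname{Tr}KN}{Z_0}=\sum_{n\ge1}\operatorname{Tr}KT^n=-\frac12\,\theta\log\det(I-T).$$
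At $\epsilon=0$ we have $Z_0=1/(\eta(\tau_1)\eta(\tau_2))$ and $\det(I-T)=1$. This proves (a). ∎

## 4. Convergence: proof of (b)

**Lemma 2.** *If $|s|\le R(\tau)$, then $A(\tau,s)$ has norm at most $1$ on $\ell^2$.*

*Proof.* By passing to a limit, we may assume $0<|s|<R(\tau)$. The disc $|z|\le|s|$ then embeds in the torus. Let $\Sigma$ be its complement. Take a finitely supported vector $v$ and put $f=\sum_kv(k)p_k$.

Cut $\Sigma$ along representatives of $\mathfrak a,\mathfrak b$ that avoid the disc, and apply Stokes' theorem to $f\,d\bar f$. As in Riemann's bilinear relations, the cuts contribute
$$\int_{\mathfrak a}df\int_{\mathfrak b}d\bar f-\int_{\mathfrak b}df\int_{\mathfrak a}d\bar f .$$
This vanishes, because $\int_{\mathfrak a}df=0$ by (3). Only the circle remains, and on it (2) gives the Fourier series of $f$. Hence
$$0\le\frac i{2\pi}\int_\Sigma df\wedge d\bar f=-\frac i{2\pi}\oint_{|z|=|s|}f\,d\bar f=\|v\|^2-\|Av\|^2 .\qquad∎$$

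Put $t_j=|s_j|/R_j<1$, and let $e_1,e_2,\dots$ be the standard basis of $\ell^2$. Since $A_j=(s_j/R_j)^K\,A(\tau_j,R_j)\,(s_j/R_j)^K$, Lemma 2 gives
$$\|A_j\|\le t_j^2,\qquad\|A_je_k\|\le t_j^{k+1},\qquad|A_j(k,l)|\le t_j^{k+l}. \tag{6}$$
By the last bound, the power series defining any entry of a finite product of the $A_j$ converges absolutely and locally uniformly. In particular, $T^n(k,k)$ is holomorphic on $\mathcal D$.

Put $\rho=t_1t_2=|\epsilon|/(R_1R_2)<1$. The first two bounds give
$$|T^n(k,k)|\le\|A_1e_k\|\,\|A_2A_1\|^{n-1}\,\|A_2e_k\|\le\rho^{\,2n+k-1}.$$
So $\log\det(I-T)=-\sum_{n,k}T^n(k,k)/n$ converges locally uniformly on $\mathcal D$, and
$$|\log\det(I-T)|\le\frac{-\log(1-\rho^2)}{1-\rho}.$$

By Weierstrass' theorem the sum is holomorphic, and its Taylor series in $\epsilon$ is the formal series used in §3. The right side of (a) is therefore holomorphic and nowhere zero on $\mathcal D$. By (a), its Taylor series is $Z_0$, which consequently converges to it on the whole disc $|\epsilon|<R_1R_2$. ∎

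## 5. Modules: proof of (c)

**First moments.** For general $\alpha$, define vectors of formal series by
$$v_1(k)=-\langle\partial_k\rangle/Z_\alpha,\qquad v_2(k)=\langle x_k\rangle/Z_\alpha .$$
With $X=1$, equations (4) and (5) read
$$v_2=s_1\alpha_1e_1-A_1v_1,\qquad v_1=s_2\alpha_2e_1-A_2v_2. \tag{7}$$
Hence $v_2=\sum_{n\ge0}T^n(s_1\alpha_1e_1-s_2\alpha_2A_1e_1)$, and symmetrically for $v_1$. By (6), these series converge in $\ell^2$, locally uniformly for $|s_j|<R_j$. So the $v_j$ are the Taylor series of a holomorphic solution of (7), which we denote by the same letters.

Next we have
$$Z^{(1)}_\lambda(u,\tau)=e^{\pi i\tau\lambda^2}Z^{(1)}_0(e^{\lambda\partial_1}u,\tau).$$
Indeed, $e^{\lambda\partial_1}$ replaces $x_1$ by $x_1+\lambda$, so both sides satisfy the recursion of Lemma 1 with $s=1$, and they agree at $u=\mathbf 1$. Differentiating in $\lambda$ gives $\partial\phi(u)/\partial\lambda=2\pi i\tau\lambda\,\phi(u)+s\,\phi(\partial_1u)$. Therefore, using adjointness when $j=2$,
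$$\frac{\partial\log Z_\alpha}{\partial\alpha_j}=2\pi i\tau_j\alpha_j-s_jv_j(1). \tag{8}$$

**The right side of (8) is a period.** Fix a point of $\mathcal D$ with $\epsilon\ne0$. Using the functions $p_k$ belonging to $(\tau_j,s_j)$, put
$$F_j(z_j)=\alpha_jz_j+\sum_kv_j(k)\,p_k(z_j).$$
By (6) and (7), $v_j(k)=O(t^k)$ with $t=\max(t_1,t_2)<1$. By Cauchy's estimate, $p_k=O((|s_j|/r)^k)$ on compact sets at distance greater than $r$ from the lattice. Choosing $t|s_j|<r<|s_j|$, we see that the series converges locally uniformly in that region. So $dF_j$ is holomorphic on a neighbourhood of the $j$th piece of the surface, including its boundary circle.

Near that circle we have $z_1/s_1=s_2/z_2$. By (2) and (7), each of $F_1$ and $F_2$ equals, up to an additive constant,
$$\sum_k\frac{v_1(k)\,(s_1/z_1)^k+v_2(k)\,(s_2/z_2)^k}{\sqrt k}.$$
Thus $dF_1$ and $dF_2$ glue to a holomorphic differential on the sewn surface. By (3), its $\mathfrak a_j$-period is $2\pi i\alpha_j$ and its $\mathfrak b_j$-period is the right side of (8). By the definition of $\Omega$,
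$$2\pi i\tau_j\alpha_j-s_jv_j(1)=2\pi i\,(\Omega\alpha)_j. \tag{9}$$

By (7), this also holds at $\epsilon=0$. Locally on $\mathcal D$ we may fix $s_1\neq0$ and take $s_2=\epsilon/s_1$, so (9) shows that $\Omega$ is holomorphic on $\mathcal D$.

Equations (8) and (9) give $\partial\log Z_\alpha/\partial\alpha_j=2\pi i(\Omega\alpha)_j$ as power series in $\epsilon$. Integrating along the segment from $0$ to $\alpha$ gives $Z_\alpha=e^{\pi i\alpha\cdot\Omega\alpha}Z_0$. The right side is holomorphic on $\mathcal D$, so the series $Z_\alpha$ converges there. ∎

## 6. Two consequences

The modular and lattice formulas [1, Theorems 6.8, 7.7, 7.9] follow from the Theorem by the arguments of [1], which we include for completeness.

**Modularity.** Let $\gamma\in SL_2(\mathbb Z)$ have bottom row $(c,d)$, and define $\chi$ by $\eta(\gamma\tau)^{-2}=\chi(\gamma)(c\tau+d)^{-1}\eta(\tau)^{-2}$. Then
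$$Z_0\Big(\gamma\tau_1,\tau_2,\frac\epsilon{c\tau_1+d}\Big)^2=\frac{\chi(\gamma)}{c\,\Omega_{11}+d}\;Z_0(\tau_1,\tau_2,\epsilon)^2 .$$

To see this, replace $(\tau_1,s_1)$ by $(\gamma\tau_1,\,s_1/(c\tau_1+d))$, which preserves $t_1$. The classical law $E_k(\gamma\tau)=(c\tau+d)^kE_k(\tau)-\delta_{k2}\,c(c\tau+d)/(2\pi i)$ shows that only the $(1,1)$ entry of $A_1$ changes. It decreases by $\kappa=cs_1^2/\big(2\pi i(c\tau_1+d)\big)$.

By (6), $T$ is of trace class with $\|T\|<1$, so $\det(I-T)$ is a Fredholm determinant. The rank one change multiplies it by
$$1+\kappa\,\big(A_2(I-T)^{-1}\big)(1,1)=\frac{c\,\Omega_{11}+d}{c\tau_1+d},$$
where we used (7) and (9) with $\alpha=(1,0)$. The formula now follows from (a). Together with the evident symmetry $\tau_1\leftrightarrow\tau_2$, it gives the transformation law under all of $(SL_2(\mathbb Z)\times SL_2(\mathbb Z))\rtimes\mathbb Z_2$.

**Lattices.** Let $L$ be a positive definite even lattice of rank $m$, with $V_L=\bigoplus_{\beta\in L}M^{\otimes m}\otimes e^\beta$. States in the summands with $\beta\neq0$ have zero one-point function and are orthogonal to $M^{\otimes m}$. So only $u\in M^{\otimes m}$ contributes to the genus two partition function of $V_L$. Split both traces over $L$ and apply (c) in each of $m$ orthonormal directions. The result is
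$$Z^{(2)}_{V_L}=Z_0^{\,m}\sum_{\beta_1,\beta_2\in L}\exp\Big(\pi i\sum_{j,k=1}^2(\beta_j,\beta_k)\,\Omega_{jk}\Big).$$
Since $\operatorname{Im}\Omega>0$, this Siegel theta series converges locally uniformly on $\mathcal D$. That justifies exchanging the lattice sum with the expansion in $\epsilon$, and shows that $Z^{(2)}_{V_L}$ is holomorphic on $\mathcal D$.

## References

1. G. Mason, M. P. Tuite, *Free bosonic vertex operator algebras on genus two Riemann surfaces I*, Comm. Math. Phys. 300 (2010). Theorem numbers refer to arXiv:0912.0117.
2. G. Mason, M. P. Tuite, *Torus chiral n-point functions for free boson and lattice vertex operator algebras*, Comm. Math. Phys. 235 (2003); arXiv:math/0204323.
3. G. Mason, M. P. Tuite, *On genus two Riemann surfaces formed from sewn tori*, Comm. Math. Phys. 270 (2007); arXiv:math/0603088.
4. A. Yamada, *Precise variational formulas for abelian differentials*, Kodai Math. J. 3 (1980).
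5. M. P. Tuite, A. Zuevsky, *The bosonic vertex operator algebra on a genus g Riemann surface*, RIMS Kôkyûroku 1756 (2011).
6. M. P. Tuite, *The Heisenberg generalized vertex operator algebra on a Riemann surface*, arXiv:2006.01255.
7. Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
8. T. Gilroy, M. P. Tuite, *Genus two Zhu theory for vertex operator algebras*, arXiv:1511.07664.
9. F. A. Berezin, *The Method of Second Quantization*, Academic Press, 1966. See also P. L. Robinson, *Bosonic pairings*, arXiv:1710.03751.
10. H. Grunsky, *Koeffizientenbedingungen für schlicht abbildende meromorphe Funktionen*, Math. Z. 45 (1939).
11. E. Schippers, W. Staubach, *A scattering theory of harmonic one-forms on Riemann surfaces*, arXiv:2112.00835.
12. Y. Moriwaki, *Bergman space, conformally flat 2-disk operads and affine Heisenberg vertex algebra*, arXiv:2603.06491.
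13. X. Hu, C. Norton, *General variational formulas for abelian differentials*, arXiv:1706.05366.
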